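\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ads}{AdS_{2}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{On higher spin Jackiw-Teitelboim gravity\\ \vspace{3mm} with propagating matter}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We couple $\ads$ higher spin BF gravity to propagating scalars to all orders in the
gauge fields. The action is explicit and generally covariant. Its only fields are the
connection, the dilatons and the scalars, the kinetic terms are of Klein-Gordon form,
and every vertex has finitely many derivatives. Such a coupling exists if and only if
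the gauge algebra acts by symmetries of the free matter action, and this representation
fixes the field-current interaction up to local field redefinitions. As a result,
the $sl(N)$ theories with $N>2$ cannot be coupled to finitely many scalars, whereas the
$hs[\lambda]$ theory can be coupled both to a single scalar and to the infinite tower of
scalars suggested by holography. The duality between the two metric-like formulations of
the free theory extends to the interacting one.
\end{abstract}

\section{Introduction}

Gauge fields of spin two and higher do not propagate in two dimensions, so the local
dynamics of a two-dimensional gravity comes from its matter. In the
Jackiw-Teitelboim model \cite{JT} matter is added in a simple way. The dilaton
fixes the curvature, a Klein-Gordon field propagates in the resulting geometry, and its
stress tensor sources the dilaton.

The higher spin extension of the pure model replaces $sl(2,\mathbb R)$ in its BF form
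\cite{FK} by $sl(N,\mathbb R)$ \cite{Alk13,GLV} or by the infinite-dimensional algebra
$hs[\lambda]$ \cite{Alk14}. Alkalaev \cite{Alk13} identified the linearized spectrum with
topological partially-massless fields and found two dual metric-like descriptions of them.
He also posed the problem of coupling these fields to matter, starting from cubic vertices
of the form (gauge field)$\times$(conserved current).

The matter-coupled actions known so far are of a different kind. In the models of
Vasiliev \cite{Vas} and of Alkalaev and Bekaert \cite{AB20}, and in the recent models of
\cite{BSS,BP}, the action is of BF or Poisson sigma type. The scalars are components of
infinite multiplets of 0-forms, and their equations are imposed by infinitely many
additional 1-forms. The completion of the field-current vertices with ordinary kinetic
terms is mentioned in \cite{AB20} as a separate problem and is not pursued there.

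The main purpose of this paper is to solve that problem for an arbitrary gauge algebra.
We find the necessary and sufficient condition for a coupling to exist, write the action
to all orders, and prove its uniqueness. For $sl(N)$ with $N>2$ and finitely many scalars
the condition cannot be met. For $hs[\lambda]$ we obtain real actions with positive
matter kinetic terms, one for a single scalar and one for the tower found in \cite{AB19}.

We employ the unfolded description of a scalar \cite{Vas,SV} and the idea of building an
action from a presymplectic form \cite{AG}. The latter was applied to higher spin gravity
in \cite{SS}, and to background fields and gauging by flat connections in \cite{DG}.
In general, a presymplectic action yields only part of the unfolded equations.
The new step here is to impose a specific half of the unfolded equations as constraints,
and to prove that the resulting action yields the other half and has the full gauge
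symmetry. All-order scalar actions on conformal higher spin backgrounds are known
\cite{Segal}, but they involve a different, off-shell set of gauge fields. The necessity
part of our criterion is the usual Noether argument \cite{BBD}. For related restrictions
on global higher spin charges in $\ads$ see \cite{ALM}.

\section{The BF theory and symmetries of free matter}
\label{sec:setup}

We write the $\ads$ isometry algebra $sl(2,\mathbb R)$ as\,\footnote{The signature is
$(+-)$ and $\Lambda<0$. All statements are classical and local in spacetime, and boundary
terms are dropped. A local expression is a formal power series in fields, each term of
which has finitely many derivatives. For an infinite-dimensional gauge algebra, the
connection and the gauge parameter have an arbitrary finite set of non-zero
components. This amounts to working vertex by vertex.}
\be
[L,P_\pm]=\pm P_\pm\;,\qquad [P_+,P_-]=\Lambda L\;,\qquad
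C=P_+P_-+P_-P_++\Lambda L^2\;,
\ee
where $C$ is the Casimir element. Let $\cA\supset sl(2,\mathbb R)$ be a real Lie algebra
which is a direct sum of $(2s-1)$-dimensional $sl(2,\mathbb R)$ irreps $V_s$,
$s=1,2,\dots$, with any multiplicities. Each $V_s$ gives a gauge field of spin $s$. The
connection is
\be
W=e^+P_++e^-P_-+\omega L+\Omega\;,
\ee
where the metric $2e^+e^-$ is non-degenerate and $\Omega$ takes values in an invariant
complement of $sl(2,\mathbb R)$. The dilaton $\Psi$ takes values in the dual space $\cA^*$.
With $D=d+W$ and $\cR=dW+\half[W,W]$, the BF action and its symmetries are
\be
\label{BF}
S_{BF}=\int\Psi(\cR)\;,\qquad \delta W=D\xi\;,\qquad
\delta\Psi(T)=\Psi([\xi,T])\;,\quad T\in\cA\;.
\ee

The $\ads$ vacuum $W_0$ has $e^\pm=U^{1/2}dx^\pm$ with $U=-2\Lambda^{-1}(x^+-x^-)^{-2}$.
Consider a finite set of real scalars $\varphi$ with a diagonal mass matrix $m^2$,
\be
\label{free}
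S_0=-\half\int dx^+\wedge dx^-\;\varphi\cdot\cK\varphi\;,\qquad
\cK=2\d_+\d_-+Um^2=U(\Box+m^2)\;.
\ee
A matrix differential operator $Q$ is a symmetry of \eqref{free} if
\be
\label{sym}
\cK Q+Q^t\cK=0\;,
\ee
where $t$ is the formal transpose. Let $\cS$ be the Lie algebra of such operators modulo
those that vanish on solutions. It contains the Killing vectors. We fix a point $o$ and
identify $sl(2,\mathbb R)$ with the Killing vectors so that $L=0$ and
$P_\pm=-U^{-1/2}\d_\pm$ at $o$. Then $C=\Box$. For $T\in\cA$, the Killing parameter
$\xi_T$ is the solution of $d\xi+[W_0,\xi]=0$ with $\xi(o)=T$.

By a \emph{coupling} we mean a local action $S=S_{BF}+S_m$, expanded around $W=W_0$,
$\Psi=\varphi=0$, with the following properties.
\begin{itemize}
\item $S_m$ is even in $\varphi$ and vanishes at $\varphi=0$. At $W=W_0$, $\Psi=0$ it
equals $S_0+O(\varphi^4)$.
\item $S$ is invariant under local transformations with parameter $\xi$ that commute with
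$\varphi\to-\varphi$ and reduce to \eqref{BF} at $\varphi=0$.
\item The operators $Q_T$, defined by $\delta_{\xi_T}\varphi=-Q_T\varphi+O(\varphi^3)$ at
$W=W_0$, $\Psi=0$, coincide on solutions with the Killing vectors $T$ when
$T\in sl(2,\mathbb R)$. That is, matter gravitates in the usual way.
\end{itemize}
A coupling is of \emph{field-current type} if $S_m$ is quadratic in $\varphi$ and does not
depend on $\Psi$.

\begin{theorem}
{\rm (a)} Let $\varrho:\cA\to\cS$ be a Lie algebra homomorphism that extends the action of
$sl(2,\mathbb R)$ by Killing vectors. Then \eqref{action}, \eqref{constr} below define a
generally covariant field-current coupling with $Q_T=\varrho(T)$.

{\rm (b)} For any coupling, $T\mapsto Q_T$ is such a homomorphism. Two field-current
couplings with the same homomorphism are related by a local field redefinition.

{\rm (c)} If $\varrho$ is non-zero on some $V_s$ with $s\geq3$, then it is non-zero on some
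$V_{2s-2}$. In particular, no real form of $sl(N)$, $N\geq3$, with the principal
$sl(2,\mathbb R)$ admits a coupling.
\end{theorem}

Part (a) is proved in Section \ref{sec:dyn}. It also holds for infinitely many scalars if
each matrix $\varrho(T)$ has finitely many entries in every row and column. The proof is
the same, because starting from finitely many scalars only finitely many are reached at
each order. Parts (b) and (c) are proved in Section \ref{sec:alg}.

\subsection{The matter module and its cocycle}

Let $\approx$ denote equality on solutions of the free equations. The independent
derivatives of a solution $f$ are $f$, $\d_+^kf$ and $\d_-^kf$. We use two elementary facts.
\begin{itemize}
\item[(i)] A 1-form that is linear in an arbitrary function $\eta$ and its derivatives,
and is closed for all $\eta$, equals $d\theta$. Here $\theta$ is linear in $\eta$ and is
built linearly from the coefficients of the form and finitely many of their derivatives.
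This is the algebraic Poincar\'e lemma \cite{Wald}.
\item[(ii)] If a local function $\theta$ is linear in a solution $f$ and $d\theta\approx0$,
then $\theta\approx0$. The coefficients may depend on other fields. Indeed, if $\d_+^kf$,
$k\geq0$, is the highest such derivative in $\theta$, then $\d_+^{k+1}f$ appears in
$\d_+\theta$ with the same coefficient. The same applies to $\d_-$.
\end{itemize}

The symplectic current of \eqref{free} is
\be
j(f,h)=(f\cdot\d_+h-h\cdot\d_+f)\,dx^+-(f\cdot\d_-h-h\cdot\d_-f)\,dx^-\;,
\ee
and $dj=(h\cdot\cK f-f\cdot\cK h)\,dx^+\wedge dx^-$. For a symmetry $Q$, integration by
parts gives a local 1-form $\gamma$ with
$d\gamma(f,g)=(Qf\cdot g-f\cdot Q^tg)\,dx^+\wedge dx^-$. By \eqref{sym}, the form
$j(Qf,h)+j(f,Qh)+\gamma(f,\cK h)-\gamma(h,\cK f)$ is identically closed. Hence by (i)
\be
\label{beta}
j(Qf,h)+j(f,Qh)\approx d\beta_Q(f,h)
\ee
for a bilinear local function $\beta_Q$. By (ii), $\beta_Q$ is unique on-shell. It is
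therefore antisymmetric and depends linearly on the class of $Q$ in $\cS$.

Let $\cW$ be the space of formal Taylor solutions of $\cK f=0$ at $o$. Given $\varrho$, it
is an $\cA$-module. For $T\in\cA$ and $\Phi,\Phi'\in\cW$, let $\beta(T;\Phi,\Phi')$ be the
value of $\beta_{\varrho(T)}(\Phi,\Phi')$ at $o$. For a bilinear form $B$ put
$(T\circ B)(\Phi,\Phi')=B(T\Phi,\Phi')+B(\Phi,T\Phi')$. Applying \eqref{beta} and (ii) to
the identity $[T,T']\circ j=T'\circ(T\circ j)-T\circ(T'\circ j)$ gives the cocycle condition
\be
\label{cocycle}
\beta([T,T'])=T'\circ\beta(T)-T\circ\beta(T')\;.
\ee

As coordinates on $\cW$ we take $\Phi_{\pm n}=((-P_\pm)^nf)(o)$, $n\geq0$. The commutation
relations and $C\approx-m^2$ give
\be
\label{module}
(L\Phi)_{\pm n}=\mp n\,\Phi_{\pm n}\;,\quad
(P_\pm\Phi)_{\pm n}=-\Phi_{\pm(n+1)}\;,\quad
(P_\mp\Phi)_{\pm n}=c_n\Phi_{\pm(n-1)}\;,
\ee
where $n\geq1$ in the last formula and $c_n=\half\big(m^2+\Lambda n(n-1)\big)$.
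For a Killing vector $K$ the left-hand side of \eqref{beta} is the Lie derivative of $j$,
so that $\beta_K=i_Kj$ and
\be
\label{beta2}
\beta(L)=0\;,\qquad
\beta(P_\pm;\Phi,\Phi')=\mp\big(\Phi_0\cdot\Phi'_{\pm1}-\Phi_{\pm1}\cdot\Phi'_0\big)\;.
\ee
For any $T$ and $n$, both $(T\Phi)_n$ and $\beta(T;\Phi,\Phi')$ involve finitely many
components, since they come from differential operators.

\section{Matter dynamics in the higher spin background}
\label{sec:dyn}

Let $\Phi$ be a $\cW$-valued 0-form and put $Y=D\Phi$. The action is
\be
\label{action}
S[W,\Psi,\varphi]=\int\Big(\Psi(\cR)+\half\,\beta(W;\Phi,D\Phi)\Big)\;,
\ee
where forms are multiplied in the order written, and $\Phi$ is expressed through $\varphi$
and $W$ by the constraints
\be
\label{constr}
\Phi_0=\varphi\;,\qquad e^-\wedge Y_{n}=0\;,\qquad e^+\wedge Y_{-n}=0\;,\qquad n\geq0\;.
\ee
Diffeomorphism invariance is manifest, and no background metric appears.

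Define $\nabla_\pm$ by $d\Phi_n-n\omega\Phi_n=e^+\nabla_+\Phi_n+e^-\nabla_-\Phi_n$, and write
$\Omega=e^+\Omega_++e^-\Omega_-$. By \eqref{module}, the constraints read
\be
\label{rec}
\Phi_{\pm(n+1)}=\nabla_\pm\Phi_{\pm n}+(\Omega_\pm\Phi)_{\pm n}\;,\qquad n\geq0\;.
\ee
We call a linear system \emph{triangular} if each equation involves finitely many unknowns
and, at $\Omega=0$, the equations express the unknowns one after another through the
preceding ones and the sources. Iteration in $\Omega$ solves such a system uniquely.
At each order, every unknown is a finite linear differential expression in the sources.
The system \eqref{rec} is triangular, with source $\varphi$. Therefore \eqref{action} is
local, and its matter part is quadratic in $\varphi$. No expansion in $e^\pm$ or $\omega$ is
needed.

\subsection{Spin-$2$ example}

For $\Omega=0$ one has $\Phi_{\pm n}=\nabla_\pm^n\varphi$, $Y_0=0$ and
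$Y_{\pm1}=e^\mp(\nabla_\mp\nabla_\pm+\half m^2)\varphi$. Then \eqref{beta2} gives
\be
\half\,\beta(W;\Phi,Y)=-\half\,e^+\wedge e^-\;
\varphi\cdot\big(\nabla_+\nabla_-+\nabla_-\nabla_++m^2\big)\varphi\;.
\ee
This differs from the Klein-Gordon Lagrangian by a term linear in the torsion. The torsion
is the $P_\pm$ part of $\cR$, so this term is absorbed by a shift of $\Psi$. We recover
Jackiw-Teitelboim gravity with minimally coupled scalars. In particular, $S_m=S_0$ at $W=W_0$.

\subsection{Equations of motion}

The cocycle condition says that $\half\beta([W,W];\Phi,\Phi')=
\beta(W;W\Phi,\Phi')+\beta(W;\Phi,W\Phi')$. Thus, for any 0-forms $\Phi$ and $\Phi'$,
\be
d\beta(W;\Phi,\Phi')=\beta(\cR;\Phi,\Phi')-\beta(W;D\Phi,\Phi')-\beta(W;\Phi,D\Phi')\;.
\ee
Together with the antisymmetry of $\beta$, this shows that an arbitrary variation
$\delta\Phi=Z$ at fixed $W$ gives
\be
\label{var}
\delta S=\int\Big(\beta(W;Z,Y)+\half\,\beta(\cR;\Phi,Z)\Big)\;.
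\ee
Define the Euler-Lagrange derivative $E$ by
$\delta S=\int e^+\wedge e^-\,\delta\varphi\cdot E$. The key property of the constraints is
that
\be
\label{key}
\text{\emph{every component of $Y$ is a local expression linear in $E$ and $\cR$.}}
\ee

To prove it, note that \eqref{constr} means $Y_0=0$ and $Y_{\pm n}=y_{\pm n}e^\mp$ for
$n\geq1$. The Bianchi identity $DY=\cR\Phi$ then has the components
\be
\label{bianchi}
\begin{aligned}
(y_{-1}-y_1)\,e^+\wedge e^-&=(\cR\Phi-\Omega Y)_0\;,\\
\pm y_{\pm(n+1)}\,e^+\wedge e^-&=(d\mp n\omega)(y_{\pm n}e^\mp)+(\Omega Y-\cR\Phi)_{\pm n}\;,
\qquad n\geq1\;.
\end{aligned}
\ee
Add the definition $y_1+y_{-1}=y$. The resulting system for the $y_{\pm n}$ is triangular,
so $Y$ is linear in $y$ and $\cR$. Now take for $Z$ in \eqref{var} the solution of
\eqref{rec} with $Z_0=\delta\varphi$. At $\Omega=0$, equation \eqref{beta2} gives
$\beta(W;Z,Y)=-\delta\varphi\cdot y\;e^+\wedge e^-$. After integration by parts,
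\be
E=-(1+G)\,y+\text{terms linear in }\cR\;,
\ee
where $G$ is a local linear operator of at least first order in $\Omega$. The operator
$1+G$ is inverted by the geometric series. Hence $y$ is linear in $E$ and $\cR$, and
\eqref{key} follows.

Conversely, \eqref{var} shows that $Y=0$ and $\cR=0$ imply $E=0$. It also shows that the
dependence of $\Phi$ on $W$ drops out of the $W$-equation when $Y=\cR=0$. The variation in
$W$ is then $\int\big(\Psi(D\delta W)+\half\beta(W;\Phi,\delta W\Phi)\big)$. So the
variational equations of \eqref{action} are equivalent to
\be
\label{eom}
\cR=0\;,\qquad D\Phi=0\;,\qquad (D\Psi)(T)=\cJ(T)\equiv\half\,\beta(W;\Phi,T\Phi)\;,
\ee
where $(D\Psi)(T)=d\Psi(T)-\Psi([W,T])$. The scalars propagate in a flat higher spin
background, and their currents source the dilatons. On the free shell, the cubic vertex is
$\cJ(T_\alpha)\wedge\Omega^\alpha$, where $\Omega=\Omega^\alpha T_\alpha$. This is the
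field-current interaction anticipated in \cite{Alk13}.

\subsection{Gauge invariance}

Consider the transformations
\be
\label{gauge}
\delta W=D\xi\;,\qquad \delta\varphi=-(\xi\Phi)_0\;,\qquad
\delta\Psi(T)=\Psi([\xi,T])+\half\,\beta(\xi;\Phi,T\Phi)\;.
\ee
Write the induced variation of the constrained field as $\delta\Phi=-\xi\Phi+Z$. Then
$Z_0=0$ and $\delta Y=-\xi Y+DZ$. Varying \eqref{constr}, we find
\be
e^\mp\wedge(DZ)_{\pm n}=e^\mp\wedge(\xi Y)_{\pm n}-\delta e^\mp\wedge Y_{\pm n}\;,
\qquad n\geq0\;.
\ee
This is the triangular system \eqref{rec} for $Z$, with sources linear in $Y$. Thus $Z$ is
local and linear in $Y$.

By \eqref{cocycle}, the $Z$-independent part of the variation of $\beta(W;\Phi,Y)$ is
\be
\begin{aligned}
\big(\beta(d\xi+[W,\xi])-\xi\circ\beta(W)\big)(\Phi,Y)
&=\big(\beta(d\xi)-W\circ\beta(\xi)\big)(\Phi,Y)\\
&=d\beta(\xi;\Phi,Y)-\beta(\xi;Y,Y)-\beta(\xi;\Phi,\cR\Phi)\;.
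\end{aligned}
\ee
The last term cancels against $\delta\big(\Psi(\cR)\big)=\half\beta(\xi;\Phi,\cR\Phi)$.
Adding the contribution \eqref{var} of $Z$, we obtain
\be
\label{rest}
\delta S=\int\Big(\beta(W;Z,Y)+\half\,\beta(\cR;\Phi,Z)-\half\,\beta(\xi;Y,Y)\Big)\;.
\ee
Every term is bilinear in $Y$ and $\cR$, and so, by \eqref{key}, bilinear in $E$ and $\cR$.
Integrating by parts at each order, we bring \eqref{rest} to the form
$\int\big(e^+\wedge e^-\,u\cdot E+v(\cR)\big)$, with $u$ and $v$ local and linear in $E$ and
$\cR$. But $E$ and $\cR$ are the Euler-Lagrange derivatives with respect to $\varphi$ and
$\Psi$. Hence $S$ is exactly invariant once $u$ is subtracted from $\delta\varphi$ and $v$
from $\delta\Psi$.

These corrections respect the parity in $\varphi$. They vanish at $\varphi=0$ and on-shell,
and they are absent for Lorentz transformations. On-shell $\delta\Phi=-\xi\Phi$, and
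\eqref{cocycle} gives $[\delta_{\xi_1},\delta_{\xi_2}]=\delta_{[\xi_1,\xi_2]}$ on all fields.

Finally, let $W=W_0$ and let $\varphi$ be a free solution. Then $\Phi(o)$ is the Taylor
series of $\varphi$, because the orbits of $P_\pm$ through $o$ are affinely parametrized
geodesics. So $Q_T\varphi=(\xi_T\Phi)_0$ agrees with $\varrho(T)\varphi$ at $o$. Both maps
$T\mapsto Q_T$ and $T\mapsto\varrho(T)$ are $sl(2,\mathbb R)$-equivariant, and hence they
agree everywhere. This proves part (a).

\subsection{Standard and dual realizations}

We use the following result of \cite{Alk13,Alk14}. For each $s\geq2$, the components of
$W-W_0$ can be divided into dynamical, Stueckelberg and auxiliary ones in two ways. In both
cases the linearized Stueckelberg gauge conditions and curvature constraints are solved
by a finite recursion, for a subset of the parameters and for the auxiliary components
respectively. The curvature left unconstrained is the Lorentz scalar in the standard
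realization, and has Lorentz weights $\pm(s-1)$ in the dual one.

Both reductions apply to \eqref{action}. The non-linear gauge conditions and constraints
have the same linear parts, so they are solved locally by iteration in $W-W_0$. The
constraints are not changed by matter, because the components of $\Psi$ that impose them
appear only in $S_{BF}$. These components are eliminated together with the auxiliary
fields. One obtains two interacting metric-like actions, each equivalent to \eqref{action}
to all orders.

As an illustration, take $W=W_0$. Let $T_0\in V_s$ have Lorentz weight zero, and put
$T_{\pm k}=(\mathrm{ad}\,P_\pm)^kT_0$ and $\psi_k=\Psi(T_k)$. The last equation in
\eqref{eom} contains
\be
\nabla_\pm\psi_{\pm k}=\psi_{\pm(k+1)}+\cJ_\pm(T_{\pm k})\;,\qquad
\nabla_-\psi_1=\half\,s(s-1)\Lambda\,\psi_0+\cJ_-(T_1)\;,
\ee
where $\psi_{\pm s}=0$. The dual realization keeps $\psi_{\pm(s-1)}$. The standard one keeps
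$\psi_0$, which satisfies
\be
\begin{aligned}
\nabla_\pm^s\psi_0&=\sum_{k=0}^{s-1}\nabla_\pm^{s-1-k}\cJ_\pm(T_{\pm k})\;,\\
\big(\Box-s(s-1)\Lambda\big)\psi_0&=2\cJ_-(T_1)+2\nabla_-\cJ_+(T_0)\;.
\end{aligned}
\ee
For $s=2$ and $T_0=L$ these become $\nabla_\pm^2\psi_0=(\nabla_\pm\varphi)^2$ and
$(\Box-2\Lambda)\psi_0=-\varphi\cdot m^2\varphi$, the usual dilaton equations with the
Klein-Gordon stress tensor.

\section{Admissible higher spin algebras}
\label{sec:alg}

\subsection{Necessity and uniqueness}

Take any coupling and set $W=W_0$, $\Psi=0$. The Euler-Lagrange derivatives with respect to
$W$ and $\Psi$ are then $O(\varphi^2)$. Suppose that an invariance of $S$ has $\delta W$ and
$\delta\Psi$ of order $\varphi^2$, and $\delta\varphi=-Q\varphi+O(\varphi^3)$. The
$\varphi^2$ part of $\delta S=0$ then says that $Q$ satisfies \eqref{sym}.

This applies to $\delta_{\xi_T}$, so $Q_T\in\cS$. It also applies to
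$[\delta_{\xi_1},\delta_{\xi_2}]-\delta_{[\xi_1,\xi_2]}$ for arbitrary $\xi_1$, $\xi_2$.
If $\xi_1$ has compact support, the corresponding $Q$ maps solutions to compactly
supported solutions, and these vanish. By locality, $Q\approx0$ for all $\xi_1$, $\xi_2$.
For Killing parameters this reads $[Q_T,Q_{T'}]\approx Q_{[T,T']}$, which is the first claim
of part (b).

For the second claim, expand $W-W_0=a^\alpha\xi_\alpha$ in a basis of Killing parameters.
The free equations are $da^\alpha=0$ and $\cK\varphi=0$. Suppose that two field-current
couplings with the same $\varrho$ first differ at order $k\geq1$ in $a$, by a vertex $X$.
Define the 1-forms $J_\alpha=\delta X/\delta a^\alpha$. We claim that
\be
\label{exact}
J_\alpha\approx d\theta_\alpha
\ee
for local functions $\theta_\alpha$ of $a$ and $\varphi$. For $k=1$ this follows from
Noether's theorem, as $J_\alpha$ is the difference of two currents of the same symmetry.

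Let $k\geq2$. Gauge invariance at $\Psi=0$ and order $\varphi^2$ shows that, in either
theory, $D(\delta S_m/\delta W)$ is linear in $\cR$ and $\delta S_m/\delta\varphi$. Any free
solution $(a,\varphi)$ extends locally to a solution of these two equations of the first
theory, as a series in $a$, because $da^\alpha$ and $\cK\varphi$ can be prescribed
arbitrarily. This series solves the equations of the second theory up to $O(a^k)$.
Subtracting the two conservation laws at order $k-1$ gives $dJ_\alpha\approx0$.

Now linearize $J_\alpha$ in the direction $\delta a^\beta=d\eta^\beta$. The result is closed
on-shell for all $\eta$. By (i) it equals
$d\big(\theta_{\alpha\beta}\eta^\beta+\theta'_\alpha(d\eta)\big)$, where $\theta'_\alpha$
contains only derivatives of $\eta$. Constant $\eta$ gives $d\theta_{\alpha\beta}\approx0$.
Since $\theta_{\alpha\beta}$ is quadratic in $\varphi$, polarization and (ii) give
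$\theta_{\alpha\beta}\approx0$. Setting $d\eta=a$ we get
$(k-1)J_\alpha\approx d\theta'_\alpha(a)$, which proves \eqref{exact}.

It follows that $X=\frac1k\int a^\alpha\wedge J_\alpha$ is a sum of terms proportional to
$da^\alpha$ and $\cK\varphi$. It is removed by a redefinition
$\Psi\to\Psi+O(a^{k-1}\varphi^2)$, $\varphi\to\varphi+O(a^k\varphi)$. This preserves the
lower orders, the homomorphism $\varrho$ and the field-current type. Induction on $k$
proves part (b).

\subsection{Absence of finite higher spin spectra}

Any differential operator has the form $Q+F\cK$, where
\be
\label{normal}
Q=q_0+\sum_{k\geq1}\big(q_k\,\d_+^k+\bar q_k\,\d_-^k\big)\;.
\ee
For a symmetry, $\cK Q+Q^t\cK+\cK(F+F^t)\cK=0$. The first two terms contain no
$\d_+^p\d_-^q$ with $p,q\geq2$. The principal symbol of the last term is divisible by
$\d_+^2\d_-^2$. Hence $F+F^t=0$, and $Q$ itself satisfies \eqref{sym}.

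Call the largest $k\geq1$ with $q_k\neq0$ the plus-order of $Q$, and set it to zero if there
is no such $k$. The coefficients of $\d_+^{k+1}$ and $\d_+^{k+1}\d_-$ in \eqref{sym} give
\be
\label{top}
\d_-q_k=0\;,\qquad q_k^{T}=(-1)^{k+1}q_k\;.
\ee
The minus-order is treated in the same way. If both orders are zero, \eqref{sym} forces
$q_0$ to be constant.

The Killing vectors are $v(x^+)\d_++v(x^-)\d_-$ with $v(x)=1,x,x^2$. They do not raise the
plus-order, and they act on the top coefficient by $\delta q_k=vq_k'-kv'q_k$. A
finite-dimensional irrep of such coefficients is generated by its translation invariant
vector, which is a constant matrix $M$. So the irrep consists of $M$ times the polynomials
of degree at most $2k$, and is isomorphic to $V_{k+1}$.

Let $\varrho(V_s)\neq0$ with $s\geq3$. Constant matrices are $sl(2,\mathbb R)$ singlets, so
one of the two orders, say the plus-order, is non-zero on $\varrho(V_s)$. It must equal
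$k=s-1\geq2$. Then $\varrho(V_s)$ contains operators
\be
Q=M\d_+^k+r\,\d_+^{k-1}+\dots\;,\qquad Q'=x^+M\d_+^k+r'\d_+^{k-1}+\dots\;,\qquad M\neq0\;.
\ee
After reduction to the form \eqref{normal}, the terms with $\d_-$ contribute to $[Q,Q']$
only in plus-order at most $k$, and $k<2k-1$. The coefficient of $\d_+^{2k}$ in $[Q,Q']$
vanishes, and that of $\d_+^{2k-1}$ is
\be
kM^2+[M,r']+x^+[r,M]\;.
\ee
By \eqref{top}, its trace is $\pm k\,\mathrm{tr}(MM^T)\neq0$. So $\varrho(\cA)$ contains an
operator of plus-order $2k-1$, and by complete reducibility it contains $V_{2k}=V_{2s-2}$.

Since $2s-2>s$, the spins that couple to matter are either all at most two or unbounded.
For a simple $\cA$ the map $\varrho$ is injective, so the spectrum $s=2,\dots,N$ is excluded
for $N\geq3$. This proves part (c).

\subsection{The $hs[\lambda]$ models}

Set $\Lambda=-1$. Take the complex enveloping algebra of $sl(2,\mathbb R)$ modulo the
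relation $C=-\frac14(\lambda^2-1)$ \cite{Feigin}. It has an antilinear anti-involution with
$T^\dagger=-T$ for $T\in sl(2,\mathbb R)$. The anti-Hermitian elements form a Lie algebra
with one $V_s$ for each $s\geq1$. Dropping the centre $V_1$ leaves a real form
$\cA_\lambda$ of $hs[\lambda]$.

\paragraph{A single scalar.} Let $\varphi$ be one complex scalar with
$m^2=\frac14(\lambda^2-1)$, and let $f\cdot h=\mathrm{Re}\,\bar fh$. Polynomials in Killing
vectors commute with $\Box$, their formal adjoint in the invariant measure is $\dagger$, and
$C+m^2$ vanishes on solutions. This defines $\varrho:\cA_\lambda\to\cS$, which is non-zero
on every $V_s$. Repeated use of \eqref{beta} gives the cocycle explicitly. A monomial
$c\,T_1\cdots T_k$, with $T_i\in sl(2,\mathbb R)$ and $c\in\mathbb C$, contributes
\be
\label{explicit}
\sum_{i=1}^k(-1)^{i-1}\,
\beta\big(T_i;\;c\,T_{i+1}\cdots T_k\Phi,\;T_{i-1}\cdots T_1\Phi'\big)\;.
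\ee
Formulas \eqref{module}, \eqref{beta2}, \eqref{rec} and \eqref{explicit} determine every
vertex of \eqref{action}. Elements with real coefficients form the subalgebra of even
spins, and it couples in the same way to one real scalar.

\paragraph{The tower of scalars.} The spectrum proposed on holographic grounds in
\cite{AB19} consists of scalars $\varphi_n$ with
\be
\label{tower}
m_n^2=(n-\lambda)(n-\lambda+1)\;,\qquad n=0,1,2,\dots\;.
\ee
For $\lambda<1$ we construct $\varrho$ by dimensional degression \cite{degr}. Consider a
complex scalar $\hat\varphi$ of mass squared $\lambda^2-1$ on $AdS_3$, with metric
$\cosh^2\!\rho\;ds^2_{\ads}-d\rho^2$. Its kinetic operator is
\be
\cosh^2\!\rho\,\big(\Box_3+\lambda^2-1\big)=\Box+H\;,\qquad
H=-(1-z^2)\,\d_z^2+\frac{\lambda^2-1}{1-z^2}\;,
\ee
where $z=\tanh\rho$. Let $p_n(z)$ be the orthonormal polynomials for the weight
$(1-z^2)^{-\lambda}$ on $(-1,1)$. The functions $u_n=(1-z^2)^{(1-\lambda)/2}p_n$ are
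orthonormal in $L^2(d\rho)$, and the Gegenbauer equation gives $Hu_n=m_n^2u_n$. Put
\be
\hat\varphi=\sum_n i^n\varphi_n(x)\,u_n(\rho)\;.
\ee
The $\varphi_n$ are real exactly when $\overline{\hat\varphi(x,\rho)}=\hat\varphi(x,-\rho)$.
The free $AdS_3$ action then becomes \eqref{free} with the masses \eqref{tower}.

The $AdS_3$ isometries form two commuting copies $T^l$, $T^r$ of $sl(2,\mathbb R)$, both
with Casimir $\frac14\Box_3$. The reflection $\rho\to-\rho$ exchanges them, and $T^l+T^r$ is
the $\ads$ Killing vector. For $b\in\cA_\lambda$ define
\be
\varrho(b)=b^{\,l}+\bar b^{\,r}\;,
\ee
where the bar conjugates the coefficients. This is a Lie algebra homomorphism on solutions.
The operator $\varrho(b)$ is anti-Hermitian, commutes with $\Box_3$ and preserves the
reality condition, so it is a symmetry of the action.

The Killing vectors depend on $\rho$ only through $z$ and $\d_\rho$. These two operators
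raise the degree of $p_n$ by at most one, and are respectively symmetric and antisymmetric
in $L^2(d\rho)$. They are therefore tridiagonal in the basis $u_n$. Thus $\varrho(b)$ is a
band matrix of differential operators on $\ads$ satisfying \eqref{sym}. Part (a) now gives
an action for the tower \eqref{tower} coupled to $hs[\lambda]$ gravity.

\section{Conclusions and outlooks}

We have completed the field-current vertices of $\ads$ higher spin gravity to all orders.
The only obstruction is that the symmetries associated with the currents must represent the
gauge algebra. When they do, the completion is unique and is given by \eqref{action},
\eqref{constr}. The $sl(N)$ theories with $N>2$ fail this test for any finite set of
scalars, while $hs[\lambda]$ passes it.

It is useful to compare with three dimensions. There the Chern-Simons connection is its own
conjugate field, so a matter current deforms the flatness condition on which the scalar
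equation relies. In two dimensions the current enters only the dilaton equation. This is why
all curvature terms in \eqref{rest} could be absorbed into $\delta\Psi$.

The action is a formal series in the higher spin fields, and the number of derivatives is
finite in each vertex but is not uniformly bounded. We have not studied convergence,
boundary terms or quantization. As in ordinary Jackiw-Teitelboim gravity with free matter,
the scalars do not interact among themselves or source the curvature. Whether the further
deformations considered in \cite{BSS} admit an action with ordinary kinetic terms remains
open.

\begin{thebibliography}{99}
\small

\bibitem{JT} C.~Teitelboim, Phys. Lett. B126 (1983) 41; R.~Jackiw, Nucl. Phys. B252 (1985) 343.

\bibitem{FK} T.~Fukuyama and K.~Kamimura, Phys. Lett. B160 (1985) 259.

\bibitem{Alk13} K.B.~Alkalaev, \emph{On higher spin extension of the Jackiw-Teitelboim
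gravity model}, arXiv:1311.5119.

\bibitem{GLV} D.~Grumiller, M.~Leston and D.~Vassilevich, \emph{Anti-de Sitter holography for
gravity and higher spin theories in two dimensions}, arXiv:1311.7413.

\bibitem{Alk14} K.B.~Alkalaev, \emph{Global and local properties of $AdS_2$ higher spin
gravity}, arXiv:1404.5330.

\bibitem{Vas} M.A.~Vasiliev, \emph{Higher spin gauge interactions for matter fields in two
dimensions}, Phys. Lett. B363 (1995) 51.

\bibitem{AB20} K.~Alkalaev and X.~Bekaert, \emph{On BF-type higher-spin actions in two
dimensions}, arXiv:2002.02387.

\bibitem{BSS} X.~Bekaert, A.~Sharapov and E.~Skvortsov, \emph{Higher-spin Poisson sigma models
and holographic duality for SYK models}, arXiv:2509.19964.

\bibitem{BP} X.~Bekaert and M.~Pannier, \emph{Higher-spin gravity in two dimensions with
vanishing cosmological constant}, arXiv:2604.08093.

\bibitem{AB19} K.~Alkalaev and X.~Bekaert, \emph{Towards higher-spin AdS$_2$/CFT$_1$
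holography}, arXiv:1911.13212.

\bibitem{SV} O.V.~Shaynkman and M.A.~Vasiliev, \emph{Scalar field in any dimension from the
higher spin gauge theory perspective}, hep-th/0003123.

\bibitem{AG} K.B.~Alkalaev and M.~Grigoriev, \emph{Frame-like Lagrangians and presymplectic
AKSZ-type sigma models}, arXiv:1312.5296.

\bibitem{SS} A.~Sharapov and E.~Skvortsov, \emph{Higher spin gravities and presymplectic AKSZ
models}, arXiv:2102.02253.

\bibitem{DG} I.~Dneprov and M.~Grigoriev, \emph{Background fields in the presymplectic BV-AKSZ
approach}, arXiv:2505.09885; I.~Dneprov, A.~Donchenko and M.~Grigoriev, \emph{Topological
deformations of local gauge theories: a presymplectic BV-AKSZ approach}, arXiv:2610.24111.

\bibitem{Segal} A.Y.~Segal, \emph{Conformal higher spin theory}, hep-th/0207212;
X.~Bekaert, E.~Joung and J.~Mourad, \emph{Effective action in a higher-spin background},
arXiv:1012.2103; T.~Basile, S.~Dhasmana and E.~Skvortsov, \emph{Scalar field on a higher-spin
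background via Fedosov quantization}, arXiv:2412.20459.

\bibitem{BBD} F.A.~Berends, G.J.H.~Burgers and H.~van Dam, Nucl. Phys. B260 (1985) 295.

\bibitem{ALM} A.~Antunes, N.~Levine and M.~Meineri, \emph{Demystifying integrable QFTs in AdS:
no-go theorems for higher-spin charges}, arXiv:2502.06937.

\bibitem{Wald} R.M.~Wald, \emph{On identically closed forms locally constructed from a field},
J. Math. Phys. 31 (1990) 2378.

\bibitem{Feigin} B.L.~Feigin, Russ. Math. Surveys 43 (1988) 169.

\bibitem{degr} A.Yu.~Artsukevich and M.A.~Vasiliev, \emph{On dimensional degression in
$AdS_d$}, arXiv:0810.2065; K.~Alkalaev and A.~Yan, \emph{AdS$_3$/AdS$_2$ degression of massless
particles}, arXiv:2105.05722.

\end{thebibliography}

\end{document}
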